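\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\eo}{\mathbf e_1}

\begin{document}
\title[Bilinear Bochner-Riesz square function]{The critical index of the bilinear Bochner-Riesz square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the critical index for the $L^{p_1}\times L^{p_2}\to L^p$ boundedness of the bilinear Bochner-Riesz square function of Choudhary, Jotsaroop, Shrivastava and Shuin. In dimension one we determine it for all $1<p_1,p_2<\infty$. For $n\ge2$ and $2\le p_1,p_2<\infty$ we show that it equals $n(1-\frac1p)-1$ when $(\frac1{p_1},\frac1{p_2})$ lies outside an explicit neighbourhood of $(\frac12,\frac12)$ of size $O(\frac1n)$. Inside this neighbourhood we locate it up to an error $3n^{-1/2}$, and we find it exactly in two cases. It is $-\min\{\frac14,\frac1{n+1}\}$ for $L^2\times L^2\to L^1$, and it is $\frac1{2p}-\frac34$ for $n=2$ and $p\le\frac65$. Finally, for $p_1,p_2>2$ and $p>\frac{n+2}n$ the estimate holds at the critical index itself if and only if $p\le2$.
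\end{abstract}
\maketitle

\section{Introduction}

\subsection{Stein's square function}
Let $B^\alpha_t$ be the Bochner-Riesz means on $\R^n$, with multiplier $(1-|\xi|^2/t^2)^\alpha_+$. Stein's square function~\cite{St} is
\[
G^\alpha f=\Big(\int_0^\infty|\partial_tB^{\alpha+1}_tf|^2\,t\,dt\Big)^{1/2}.
\]
For $2\le p<\infty$ its conjectured range of $L^p$ boundedness is $\alpha>\alpha(p)-\frac12$, where
\[
\alpha(p)=\max\Big\{n\Big|\frac1p-\frac12\Big|-\frac12,\,0\Big\}.
\]
This was proved in~\cite{KS} for $n=1$ and in~\cite{Car} for $n=2$. In higher dimensions Lee~\cite{Lee} obtained it for $p\ge\mathfrak p_n$, with an explicit $\mathfrak p_n>\frac{2n}{n-1}$. The conjecture follows from the local smoothing conjecture for the wave equation, which is proved in all dimensions in a recent manuscript of OpenAI~\cite{OAI}. We use one result of that manuscript, the restriction estimate for the paraboloid (see also~\cite[Section 3]{Chung}). Throughout, $e(z)=e^{2\pi iz}$.

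\begin{theorem}[{\cite[Lemma 9.2 and Section 12]{OAI}}]\label{thm:res}
Let $p_c=\frac{2(n+1)}n$ and $Eh(x,t)=\int_{|y|\le1}h(y)e(x\cdot y+t|y|^2)\,dy$. Then for all $R\ge1$ and $\epsilon>0$,
\[
\|Eh\|_{L^{p_c}(B^{n+1}(0,R))}\lesssim_\epsilon R^\epsilon\|h\|_{p_c}.
\]
\end{theorem}

Remark~\ref{rem:dep} says which of our results depend on it.

\subsection{Bilinear Bochner-Riesz means and square function}
The bilinear Bochner-Riesz means of Schwartz functions $f,g$ are
\[
\B^\alpha_R(f,g)(x)=\iint\Big(1-\frac{|\xi|^2+|\eta|^2}{R^2}\Big)^\alpha_+\hat f(\xi)\hat g(\eta)e(x\cdot(\xi+\eta))\,d\xi\,d\eta.
\]
Their $L^p$ theory was developed in~\cite{BGSY,JLV}, and that of their maximal function in~\cite{JL,JS}. For $\alpha>-1$, Choudhary, Jotsaroop, Shrivastava and Shuin~\cite{CJSS} introduced
\[
\G^\alpha(f,g)=\Big(\int_0^\infty|\partial_R\B^{\alpha+1}_R(f,g)|^2\,R\,dR\Big)^{1/2}
\]
and asked for which $\alpha$ one has
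\begin{equation}\label{main}
\|\G^\alpha(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2},\qquad\frac1p=\frac1{p_1}+\frac1{p_2}.
\end{equation}
The infimum of these $\alpha$ is the \emph{critical index} $\alpha_c=\alpha_c(p_1,p_2)$. By \eqref{mellin} below, \eqref{main} holds for all $\alpha>\alpha_c$.

The main theorem of~\cite{CJSS} gives \eqref{main} for $n\ge2$, $p_1,p_2\ge2$ and $\alpha>\alpha_*(p_1,p_2)$. The index $\alpha_*$ equals $\alpha(p_1)+\alpha(p_2)$ if $p_1,p_2\ge\mathfrak p_n$, and is at least this sum otherwise. The proof separates $f$ from $g$ by the Cauchy-Schwarz inequality and applies bounds for $G^\alpha$ to each factor. With the linear conjecture available, the limit of this method is
\begin{equation}\label{old}
\alpha>\alpha(p_1)+\alpha(p_2).
\end{equation}
We know of no earlier result below \eqref{old}. The necessary conditions in~\cite{CJSS} are much weaker. For instance, they leave $\alpha_c(2,2)$ anywhere in $[-\frac12,0]$.

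We keep $f$ and $g$ together and compare $\G^\alpha(f,g)$ with a weighted $L^2$ norm in time of the product of two Schr\"odinger waves. This is a bilinear version of an equivalence due to Kaneko and Sunouchi~\cite{KS}. It leads to mixed norm estimates of the kind studied in~\cite{LRV,LRS}, and it also produces the counterexamples.

\subsection*{Organization of the paper}
The results are stated in Section~\ref{sec:res}. Section~\ref{sec:dec} contains the reduction to Schr\"odinger waves. The estimates for $n\ge2$ and for $n=1$ are proved in Sections~\ref{sec:high} and~\ref{sec:one}, and the endpoint estimate in Section~\ref{sec:end}. Section~\ref{sec:nec} treats the necessary conditions.

\section{Results}\label{sec:res}

\subsection{$L^p$ estimates for $\G^\alpha$}
We always write
\[
a=\frac12-\frac1{p_1},\qquad b=\frac12-\frac1{p_2},\qquad s=a+b=1-\frac1p.
\]
In dimension one we find the critical index in the whole range. It is smaller than the index in~\cite[Theorem 2.1]{CJSS} for every pair of exponents.

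\begin{theorem}\label{thm:one}
Let $n=1$ and $1<p_1,p_2<\infty$. Then
\[
\alpha_c(p_1,p_2)=\max\Big\{-\frac1p,\ \frac1{2p}-\frac34,\ \frac1{p_1}-1,\ \frac1{p_2}-1,\ \frac1p-\frac32\Big\}.
\]
\end{theorem}

For $n\ge2$ put
\[
\mu=\frac1{2(n+1)},\qquad
\nu=\begin{cases}\frac29,&n=2,\\ \frac1{n+3},&n\ge3,\end{cases}\qquad
\kappa=n\Big(1-\frac\mu\nu\Big).
\]
Note that $0<\kappa\le\frac n2$. By symmetry we may assume $p_1\le p_2$, and we set
\[
\bar\alpha(p_1,p_2)=\max\Big\{ns-1,\ -\frac14-\frac s2,\ -\frac1{n+1}+\kappa\,(b-\mu)_+\Big\}.
\]

\begin{theorem}\label{thm:high}
Let $n\ge2$ and $2\le p_1\le p_2<\infty$. Then \eqref{main} holds for $\alpha>\bar\alpha(p_1,p_2)$. Moreover $\alpha_c=\bar\alpha$ in each of the following cases.
\begin{enumerate}
\item $p_1=p_2=2$. Here $\alpha_c=-\min\{\frac14,\frac1{n+1}\}$.
\item $\frac a\mu+\frac{b-\mu}\nu\ge1$. Here $\alpha_c=n(1-\frac1p)-1$. This case contains all pairs with $p_1,p_2\ge\frac{2(n+1)}n$ and all pairs with $1-\frac1p\ge\mu+\nu$.
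\item $n=2$ and $p\le\frac65$. Here $\alpha_c=\frac1{2p}-\frac34$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $b\ge\mu$, then $\kappa\le\frac n2$ gives
\begin{equation}\label{third}
-\frac1{n+1}+\kappa(b-\mu)<\frac{nb}2-\frac14.
\end{equation}
Also $\alpha(p_1)+\alpha(p_2)=(na-\frac12)_++(nb-\frac12)_+$. Hence $\bar\alpha<\alpha(p_1)+\alpha(p_2)$ whenever $p_1<\frac{2n}{n-1}$. Together with case (2), this shows that the index in \eqref{old} is optimal if and only if $p_1,p_2\ge\frac{2n}{n-1}$. For $p_1=2$ and large $p_2$ the gain over \eqref{old} is $\frac12$.
\end{remark}

For $p>\frac{n+2}n$ we can also decide what happens at the critical index.

\begin{theorem}\label{thm:end}
Let $n\ge2$, $2<p_1,p_2<\infty$ and $p>\frac{n+2}n$. Then \eqref{main} holds if and only if
\[
\alpha>n\Big(1-\frac1p\Big)-1,\qquad\text{or}\qquad\alpha=n\Big(1-\frac1p\Big)-1\ \text{ and }\ p\le2.
\]
\end{theorem}

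All the lower bounds come from the next result. Put $\theta_d=\max\{\frac14,\frac d{2(d+2)}\}$.

\begin{proposition}\label{prop:nec}
Let $n\ge1$ and $1<p_1,p_2<\infty$, and suppose that \eqref{main} holds. Then the following conditions hold, also with $a$ and $b$ interchanged.
\begin{enumerate}
\item $\alpha\ge ns-1$, with strict inequality if $p>2$.
\item $\alpha\ge-\min\{\frac14,\frac1{n+1}\}-\frac s2$.
\item If $p\ge1$, then $\alpha\ge\theta_d-\frac34+\frac12\big((n-1-d)b-a\big)$ for $d=0,\dots,n-1$.
\item $\alpha\ge-na-\frac12$ and $\alpha\ge-ns-\frac12$.
\end{enumerate}
\end{proposition}

The last inequality in (4) is already in~\cite[Proposition 2.5]{CJSS}. By analogy with the linear problem one might expect that $\alpha_c=\max\{-\frac12,ns-1\}$ for $p_1,p_2\ge2$. Part (2) shows that this is false in every dimension.

We have not found the exact value of $\alpha_c$ for the pairs $p_1,p_2\ge2$ left out of cases (1)--(3) of Theorem~\ref{thm:high}. They all satisfy $s<\mu+\nu<\frac3{2n}$. There our upper and lower bounds agree in the limit of large dimension.

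\begin{corollary}\label{cor}
Let $n\ge2$, $2\le p_1\le p_2<\infty$ and $\tilde\alpha=\max\{0,\frac{nb}2-\frac14,ns-1\}$. Then
\[
\tilde\alpha-3n^{-1/2}\le\alpha_c(p_1,p_2)\le\tilde\alpha.
\]
\end{corollary}

\begin{remark}\label{rem:dep}
Theorem~\ref{thm:res} enters only through Lemma~\ref{lem:lin}(B). It is not needed for Theorems~\ref{thm:one} and~\ref{thm:end}, for Proposition~\ref{prop:nec}, or for Theorem~\ref{thm:high} when $p=1$ or $p\ge\frac{n+2}n$.
\end{remark}

\subsection{Generalised Bochner-Riesz means and radial multipliers}
Let $\B^\delta_{\lambda,*}$ be the maximal operator of the bilinear multipliers $(1-|(\xi,\eta)|^\lambda/R^\lambda)^\delta_+$, $R>0$, where $\lambda>0$. It is shown in~\cite[Section 3]{CJSS} that
\[
\B^\delta_{\lambda,*}(f,g)\lesssim\G^\alpha(f,g)+Mf\,Mg\qquad\text{if }\ \delta>\alpha+\tfrac12>0,
\]
with $M$ the Hardy-Littlewood maximal operator. For the exponents in Theorem~\ref{thm:high}, this operator is therefore bounded when $\delta>\bar\alpha+\frac12$. In the same way, the smoothness condition $\beta>1$ in the $L^2\times L^2\to L^1$ theorem for maximal radial multipliers~\cite[Theorem 2.9]{CJSS} can be relaxed to $\beta>\max\{\frac34,\frac n{n+1}\}$.

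\section{Decomposition of the square function}\label{sec:dec}

Let $U_th(x)=\int e(x\cdot\xi+t|\xi|^2)\hat h(\xi)\,d\xi$. Except in Section~\ref{sec:nec}, $T\ge1$ is a power of $2$. Put $I_1=[-1,1]$ and $I_T=\{T/2\le|t|\le T\}$ for $T\ge2$. In the mixed norm $L^qL^r$ we first take the $L^r$ norm in $t$ and then the $L^q$ norm in $x$.

Fix a real $\phi\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$, and let
\[
S_k=\phi(2^{-k}D),\quad P_k=S_k-S_{k-1},\quad L_k=\tfrac12(S_k+S_{k-1}),\quad\tilde P_k=L_k-L_{k-1},\quad V_t=U_tS_1.
\]
We work with the operators
\begin{align*}
\A_T(f,g)&=\Big(\frac1T\int_{-T}^T|V_tf\,V_tg|^2\,dt\Big)^{1/2},\\
\cS_T(f,g)&=\Big(\sum_{k\in\Z}\frac1T\int_{I_T}|U_{4^{-k}t}P_kf\ U_{4^{-k}t}L_kg|^2\,dt\Big)^{1/2}.
\end{align*}

\begin{lemma}\label{lem:eq}
Let $\alpha>-1$ and let $f,g$ be Schwartz functions. Then, pointwise,
\begin{equation}\label{upper}
\G^\alpha(f,g)^2\lesssim\sum_TT^{-2\alpha-1}\big(\cS_T(f,g)^2+\cS_T(g,f)^2\big).
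\end{equation}
If $\hat f\otimes\hat g$ is supported in a fixed compact subset of $\R^{2n}\setminus\{0\}$, then
\begin{equation}\label{equiv}
\G^\alpha(f,g)^2\approx\int_\R|U_tf\,U_tg|^2(1+|t|)^{-2\alpha-2}\,dt.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $\beta=\alpha+1$. Let $F(\lambda)\,d\lambda$ be the image of the measure $\hat f(\xi)\hat g(\eta)e(x\cdot(\xi+\eta))\,d\xi\,d\eta$ under the map $\lambda=|\xi|^2+|\eta|^2$, and let $\Phi(r)=e^rF(e^r)$. Then $\Phi\in L^1\cap L^2(\R)$ and
\[
R\,\partial_R\B^{\alpha+1}_R(f,g)(x)=2\beta\,(k_\alpha*\Phi)(\log R^2),\qquad k_\alpha(r)=e^{-r}(1-e^{-r})_+^\alpha.
\]
The function $\hat k_\alpha(y)=\Gamma(\beta)\Gamma(1+2\pi iy)/\Gamma(\beta+1+2\pi iy)$ has modulus comparable to $(1+|y|)^{-\beta}$. By Plancherel's theorem,
\begin{equation}\label{mellin}
\G^\alpha(f,g)(x)\approx\|\Phi\|_{H^{-\beta}(\R)}.
\end{equation}
Suppose that $F$ is supported in a fixed compact subset of $(0,\infty)$. Sobolev spaces are locally invariant under diffeomorphisms and smooth multipliers, so $\|\Phi\|_{H^{-\beta}}\approx\|F\|_{H^{-\beta}}$. Since $\hat F(-t)=U_tf(x)U_tg(x)$, this gives \eqref{equiv}.

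In general we use the telescoping sum
\[
f\otimes g=\sum_k(P_kf\otimes L_kg+L_kf\otimes P_kg).
\]
It gives $\Phi=\sum_k\Phi_k$, with $\Phi_k$ supported in $J+k\log4$ for a fixed compact interval $J$. Let $\chi_k$ be the corresponding translates of a bump function equal to $1$ on $J$. The inequality $\sum_k\|\chi_k\zeta\|_{H^\beta}^2\lesssim\|\zeta\|^2_{H^\beta}$ is clear for integers $\beta\ge0$ and follows in general by interpolation. By duality, $\|\Phi\|^2_{H^{-\beta}}\lesssim\sum_k\|\Phi_k\|^2_{H^{-\beta}}$. Apply the dilated form of \eqref{equiv} to the two parts of each $\Phi_k$ and split $\R$ into the sets $I_T$. This gives \eqref{upper}.
\end{proof}

\subsection*{Kernel estimates}
Let $\psi\in C_c^\infty(\R^n)$ and $|t|\le T$. The kernel of $U_t\psi(D)$ is $O((1+|t|)^{-n/2})$ everywhere, and it is $O_N(|x|^{-N})$ for $|x|\ge CT$. For a cube $Q$ of side $T$, let $Q^*$ be a large fixed dilate of $Q$ and let $w_Q(x)=(1+\operatorname{dist}(x,Q)/T)^{-2n}$. Then for $1\le m\le\infty$,
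\begin{equation}\label{loc}
U_t\psi(D)h=U_t\psi(D)(h\mathbf 1_{Q^*})+O_N(T^{-N}\|hw_Q\|_m)\qquad\text{on }Q\times[-T,T].
\end{equation}
As $Q$ runs over the dyadic cubes of side $T$, the numbers $\|hw_Q\|_m$ have $\ell^m$ norm $O(\|h\|_m)$.

With $\omega_r(x)=r^{-n}(1+|x|/r)^{-2n}$ we also have
\begin{align}
|U_t\psi(D)h|&\lesssim T^{n/2}\,\omega_T*|h|&&\text{for }t\in I_T,\label{disp}\\
\frac1T\int_{-T}^T|U_t\psi(D)h|^2\,dt&\lesssim T^{n-1}\,\omega_T*|h|^2&&\text{if }0\notin\operatorname{supp}\psi.\label{kato}
\end{align}
The first bound is the kernel estimate. For the second, polar coordinates, Plancherel's theorem in $t$ and the Cauchy-Schwarz inequality on spheres give $\int_\R|U_t\psi(D)h(x)|^2dt\lesssim\|h\|_2^2$. We then apply \eqref{loc}.

Finally, let $\Gamma_Tf=(\sum_k\omega_{2^{-k}T}*|P_kf|^2)^{1/2}$. For $u\ge0$ we have $\int(\Gamma_Tf)^2u\lesssim\int\sum_k|P_kf|^2Mu$. By duality and the Littlewood-Paley inequality, uniformly in $T$,
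\begin{equation}\label{gamma}
\|\Gamma_Tf\|_m\lesssim\|f\|_m,\qquad2\le m<\infty.
\end{equation}

\subsection*{Reduction to one frequency scale}
For $|a|,|b|<\frac12$, let $\tau(a,b)$ be the infimum of all $\gamma\ge0$ such that $\|\cS_T(f,g)\|_p\lesssim T^\gamma\|f\|_{p_1}\|g\|_{p_2}$ for all $T$. For $a,b\ge0$ with $a+b\le\frac12$, define $\sigma(a,b)$ in the same way using $\A_T$.

Both functions are convex. To see this, pair the underlying Hilbert space valued bilinear operator with a unit vector depending on $x$. Then apply the bilinear Riesz-Thorin theorem, which allows $p<1$ (see~\cite[Section 7.2]{Gr}). By \eqref{upper},
\begin{equation}\label{alphatau}
\alpha_c(p_1,p_2)\le\max\{\tau(a,b),\tau(b,a)\}-\tfrac12.
\end{equation}
The dilated forms of \eqref{disp} and \eqref{kato} give
\[
\cS_T(f,g)\lesssim T^n\Big(\sum_k(MP_kf)^2\Big)^{1/2}Mg,\qquad\cS_T(f,g)\lesssim T^{n-1/2}\,\Gamma_Tf\,Mg.
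\]
By the Fefferman-Stein inequality and \eqref{gamma},
\begin{equation}\label{crude}
\tau\le n\ \text{ everywhere},\qquad\tau(a,b)\le n-\tfrac12\ \text{ if }a\ge0.
\end{equation}
Being finite and convex, $\tau$ is continuous on the open square.

\begin{proposition}\label{prop:scale}
If $2\le p_1,p_2<\infty$ and $p\le2$, then $\tau(a,b)\le\sigma(a,b)$.
\end{proposition}

\begin{proof}
Let $T=2^\ell$ and write $L_k=L_{k-\ell}+\sum_{0\le l<\ell}\tilde P_{k-l}$. Inserting this in the definition of $\cS_T$ gives
\begin{equation}\label{split}
\cS_T\le\cS_T^{\rm low}+\sum_{0\le l<\ell}\cS_{T,l}.
\end{equation}
Since $p\le2$, we may replace the $\ell^2$ sum in $k$ by an $\ell^p$ sum. After a dilation in each term we get
\[
\|\cS_{T,l}(f,g)\|_p^p\lesssim_\epsilon T^{(\sigma(a,b)+\epsilon)p}\sum_k\|P_kf\|_{p_1}^p\|\tilde P_{k-l}g\|_{p_2}^p.
\]
For $m\ge2$ we have $\sum_k\|P_kh\|_m^m\lesssim\|h\|_m^m$, and likewise for $\tilde P_k$. H\"older's inequality therefore gives
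\begin{equation}\label{ksum}
\sum_k\|P_kf\|_{p_1}^p\|\tilde P_{k-l}g\|_{p_2}^p\lesssim\|f\|_{p_1}^p\|g\|_{p_2}^p.
\end{equation}
There are only $\log_2T$ values of $l$, so it remains to prove
\begin{equation}\label{low}
\|\cS^{\rm low}_T(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}

Write $\cS^{\rm low}_T(f,g)^2=\sum_kh_k$, and let $E_k$ be the averaging operator over the dyadic cubes of side $2^{-k}T$. For $|t|\le T$ the kernel of $U_{4^{-k}t}L_{k-\ell}$ is $O(\omega_{2^{-k}T})$. Thus $|U_{4^{-k}t}L_{k-\ell}g|\lesssim Mg(x)$ on the whole of the cube containing $x$. For the other factor we use \eqref{loc} and Plancherel's theorem at each fixed $t$. This gives $E_kh_k\lesssim(Mg)^2\,\omega_{2^{-k}T}*|P_kf|^2$, and hence
\[
Z:=\sum_kE_kh_k\lesssim(\Gamma_Tf\,Mg)^2.
\]
By \eqref{gamma}, it suffices to show that $\int(\sum h_k)^r\lesssim\int Z^r$ for $r=\frac p2\le1$. This is a classical martingale inequality~\cite{Bur}, and we recall the proof. We may assume that the sums are finite. The function $Z_k=\sum_{i\le k}E_ih_i$ is constant on the cubes defining $E_k$, so
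\[
\int\sum_kh_kZ^{r-1}\le\int\sum_kh_kZ_k^{r-1}=\int\sum_k(Z_k-Z_{k-1})Z_k^{r-1}\le\frac1r\int Z^r.
\]
By H\"older's inequality, $\int(\sum h_k)^r\le(\int\sum h_kZ^{r-1})^r(\int Z^r)^{1-r}\lesssim\int Z^r$.
\end{proof}

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

Let $n\ge2$. The estimate of Strichartz~\cite{Str}, interpolated with the trivial $L^\infty$ bound, gives
\begin{equation}\label{str}
\|Vh\|_{L^q(\R^{n+1})}\lesssim\|h\|_2,\qquad q\ge q_0:=\tfrac{2(n+2)}n.
\end{equation}
We need two further known results.

\begin{theorem}[{\cite[Corollary 1.7]{DZ}}]\label{thm:DZ}
Let $\hat h$ be supported in the unit ball. Let $X\subset B^{n+1}(0,R)$ be a union of lattice unit cubes such that every ball of radius $\rho\ge1$ contains at most $H\rho^n$ of them. Then
\[
\|e^{it\Delta}h\|_{L^2(X)}\lesssim_\epsilon H^{\frac1{n+1}}R^{\frac n{2(n+1)}+\epsilon}\|h\|_2.
\]
\end{theorem}

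\begin{theorem}[\cite{LRV}]\label{thm:LRV}
Let $q\le q_0$ and $\frac{n+1}q+\frac1r=\frac n2$. Assume $q>\frac{16}5$ if $n=2$, and $q>\frac{2(n+3)}{n+1}$ if $n\ge3$. Then
\[
\|Uh\|_{L^qL^r(\R^n\times\R)}\lesssim\|h\|_{\dot H^\gamma},\qquad\gamma=\frac n2-\frac nq-\frac2r.
\]
\end{theorem}

Call $(m,q,r;\gamma)$ \emph{admissible} if $\gamma\ge0$ and, for all $\epsilon>0$ and all cubes $Q$ of side $T$,
\[
\|Vh\|_{L^qL^r(Q\times[-T,T])}\lesssim_\epsilon T^{\gamma+\epsilon}\|h\|_m.
\]
This property is preserved when $r$ is increased. Indeed, on a union of unit intervals Sobolev's inequality gives
\begin{equation}\label{bern}
\|F\|_{L^{\tilde r}_t}\lesssim\|F\|_{L^r_t}+\|\partial_tF\|_{L^r_t},\qquad\tilde r\ge r,
\end{equation}
and $\partial_tVh=V\tilde h$ with $\|\tilde h\|_m\lesssim\|h\|_m$.

\begin{lemma}\label{lem:lin}
The following are admissible.
\begin{enumerate}
\item[(A)] $(2,2,r;\max\{n\mu,\frac14+\frac1{2r}\})$ for $2\le r<\infty$.
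\item[(B)] $(p_c,p_c,r;n\mu)$ for $r\ge p_c$.
\item[(C)] $(2,q,2(n+1);0)$, where $\frac1q=\frac12-\nu'$ and $\nu<\nu'\le\frac1{n+2}$.
\item[(D)] $(2,q,4;0)$ for $q_0\le q\le4$.
\end{enumerate}
\end{lemma}

We claim no novelty for this lemma. For estimates like (A) see~\cite{LMY,CT}. The passage from restriction estimates to (B) is from~\cite{Ro}; see also~\cite{LRS}.

\begin{proof}
(A) After a fixed dilation of $x$ and $t$ and a translation, $Vh$ becomes a solution $u$ as in Theorem~\ref{thm:DZ}, with $R\approx T$. Normalise $\|h\|_2=1$. The supremum of $|u|$ on a unit cube is bounded by the $L^2$ norms on that cube of finitely many derivatives of $u$. These derivatives are solutions of the same kind. So it suffices to bound the $\ell^2_i\ell^r_j$ norm of $A_{i,j}=\|u\|_{L^2((i,j)+[0,1]^{n+1})}$, where $i\in\Z^n$, $j\in\Z$ and $|i|,|j|\lesssim T$.

For each $i$ let $A^*_{i,1}\ge A^*_{i,2}\ge\cdots$ be the decreasing rearrangement in $j$. Then
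\[
\Big(\sum_jA_{i,j}^r\Big)^{1/r}\lesssim\sum_{H\text{ dyadic},\ H\lesssim T}H^{\frac1r-\frac12}\Big(\sum_{j\le H}(A^*_{i,j})^2\Big)^{1/2}.
\]
Let $X$ be the union, over all $i$, of the $H$ cubes occurring in the inner sum. A ball of radius $\rho$ contains $O(H\rho^n)$ of these cubes. Theorem~\ref{thm:DZ} and conservation of the $L^2$ norm give
\[
H^{\frac1r-\frac12}\|u\|_{L^2(X)}\lesssim T^\epsilon H^{\frac1r-\frac12}\min\{H^{\frac1{n+1}}T^{n\mu},T^{\frac12}\}.
\]
The right side is largest at $H=1$ or at $H=T^{1/2}$. This proves (A).

(B) Let $T\ge2$, let $Q$ be centred at the origin, and let $h_0$ be supported in a ball $B(0,CT)$. The explicit kernel of $U_t$ gives
\[
|U_th_0(x)|=|2t|^{-n/2}(CT)^n\Big|E[h_0(CT\,\cdot)]\Big(\frac{CTx}{2t},-\frac{C^2T^2}{4t}\Big)\Big|.
\]
On $Q\times I_T$ this change of variables is injective and has Jacobian comparable to $1$. Its image lies in a ball of radius $O(T)$. Since $\frac12-\frac1{p_c}=\mu$, Theorem~\ref{thm:res} yields $\|Uh_0\|_{L^{p_c}(Q\times I_T)}\lesssim T^{n\mu+\epsilon}\|h_0\|_{p_c}$.

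The function $S_1(h\mathbf 1_{Q^*})$ is supported in such a ball up to an error with $L^1$ norm $O(T^{-N}\|hw_Q\|_{p_c})$. The evolution of this error is negligible by the same kernel formula. Thus \eqref{loc} gives
\[
\|Vh\|_{L^{p_c}(Q\times I_T)}\lesssim T^{n\mu+\epsilon}\|hw_Q\|_{p_c},
\]
which is trivial for $T=1$. Sum over $Q$, and then over the dyadic time intervals that make up $[-T,T]$. This proves (B) for $r=p_c$, and hence for larger $r$.

(C) In Theorem~\ref{thm:LRV} we have $\frac1r=(n+1)\nu'-\frac12\ge\mu$ and $\gamma=1-(n+2)\nu'\ge0$. So $r\le2(n+1)$ and $\|S_1h\|_{\dot H^\gamma}\lesssim\|h\|_2$.

(D) This follows from \eqref{str}.
\end{proof}

\begin{lemma}\label{lem:hol}
Let $(m_i,q_i,r_i;\gamma_i)$, $i=1,2$, be admissible. Suppose that $m_i\le p_i$, $\frac1{q_1}+\frac1{q_2}=\frac1p$ and $\frac1{r_1}+\frac1{r_2}=\frac12$. Then
\[
\|\A_T(f,g)\|_p\lesssim_\epsilon T^{\Lambda-\frac12+\epsilon}\|f\|_{p_1}\|g\|_{p_2},\qquad\Lambda=\gamma_1+\gamma_2+n\Big(\frac1{m_1}+\frac1{m_2}-\frac1p\Big).
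\]
\end{lemma}

\begin{proof}
By \eqref{loc} and H\"older's inequality on $Q^*$,
\[
\|Vf\|_{L^{q_1}L^{r_1}(Q\times[-T,T])}\lesssim T^{\gamma_1+n(\frac1{m_1}-\frac1{p_1})+\frac\epsilon2}\|fw_Q\|_{p_1},
\]
and similarly for $g$. Hence $\|\A_T(f,g)\|_{L^p(Q)}\lesssim T^{\Lambda-\frac12+\epsilon}\|fw_Q\|_{p_1}\|gw_Q\|_{p_2}$. Sum the $p$-th powers over $Q$, using H\"older's inequality again.
\end{proof}

\subsection*{The range $p\le2$}
The two lemmas give the following bounds, together with their reflections in the line $a=b$.
\[
\begin{array}{l|l|l|l}
(a,b)&\text{estimates}&(r_1,r_2)&\text{bound for }\sigma+\frac12\\ \hline
(0,0)&\text{(A), (A)}&(4,4)&\max\{2n\mu,\frac34\}\\
(0,\mu)&\text{(A), (B)}&(2(n+1),p_c)&2n\mu\\
(\mu,\mu)&\text{(B), (B)}&(4,4)&2n\mu\\
(0,\mu+\nu')&\text{(C), (B)}&(2(n+1),p_c)&n(\mu+\nu')\\
\frac2{n+2}\le s\le\frac12&\text{(D), (D) with }q=2p&(4,4)&ns
\end{array}
\]
In the second row we used $\frac14+\frac\mu2\le n\mu$. By convexity, $\sigma+\frac12$ is at most
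\begin{itemize}
\item $\frac34-\frac s2$ if $n=2$, and $2n\mu$ if $n\ge3$, on the triangle with vertices $(0,0)$, $(0,\mu)$, $(\mu,0)$;
\item $2n\mu$ on the triangle with vertices $(0,\mu)$, $(\mu,0)$, $(\mu,\mu)$;
\item $2n\mu+n(1-\frac\mu{\nu'})(b-\mu)$ on the triangle with vertices $(0,\mu)$, $(\mu,\mu)$, $(0,\mu+\nu')$;
\item $ns$ on the pentagon with vertices $(\mu,\mu)$, $(0,\mu+\nu')$, $(0,\frac12)$, $(\frac12,0)$, $(\mu+\nu',0)$.
\end{itemize}
These polygons cover the set $\{0\le a\le b,\ s\le\frac12\}$. Let $\nu'$ decrease to $\nu$, and note that $2n\mu=1-\frac1{n+1}$. We obtain $\sigma-\frac12\le\bar\alpha$. Proposition~\ref{prop:scale} and \eqref{alphatau} now give $\alpha_c\le\bar\alpha$.

\subsection*{The range $p>2$}
Here $(a,b)$ lies on a segment joining $(\frac12,\frac12)$ to a point $(a',b')$ with $a',b'>0$ and $a'+b'=\frac12$. We have just seen that $\tau(a',b')\le\frac{n-1}2$. By \eqref{crude}, $\tau\le n-\frac12$ near $(\frac12,\frac12)$. Convexity gives $\tau(a,b)\le ns-\frac12$, and the same bound holds for $\tau(b,a)$. Hence $\alpha_c\le ns-1$.

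\subsection*{Sharpness}
In cases (1) and (3), $\bar\alpha$ equals the lower bound in Proposition~\ref{prop:nec}(2). The condition in case (2) forces $b\ge\mu$. It is then equivalent to $ns-1\ge-\frac1{n+1}+\kappa(b-\mu)$. This implies $s\ge2\mu$, so $-\frac14-\frac s2\le-\frac1{n+1}$. Thus $\bar\alpha=ns-1$, which is the lower bound in Proposition~\ref{prop:nec}(1). \qed

\section{Proof of Theorem~\ref{thm:one}}\label{sec:one}

Let $n=1$. We first prove an $L^2\times L^\infty$ estimate, using a Whitney decomposition as in~\cite{TVV}.

\begin{lemma}\label{lem:whit}
We have $\|\A_T(f,g)\|_2\lesssim\log(2T)\,\|f\|_2\|g\|_\infty$.
\end{lemma}

\begin{proof}
Replace $f,g$ by $S_1f,S_1g$, whose spectra lie in $[-4,4]$, and replace $V$ by $U$. For a dyadic interval $J\subset[-4,4]$ with parent $J'$, put $\hat f_J=\hat f\mathbf 1_J$. Let $\chi_J$ be the translate and dilate of a fixed bump function, equal to $1$ on $3J$ and supported in $4J$. Choose a dyadic $\rho_0\le1$ with $\rho_0\approx T^{-1/2}$. Since $\chi_J=1$ on $[-4,4]$ when $|J|=4$, telescoping gives
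\[
f\otimes g=\sum_{|J|=\rho_0}f_J\otimes\chi_J(D)g+\sum_{\rho_0\le\rho<4}\ \sum_{|J|=\rho}f_J\otimes(\chi_{J'}-\chi_J)(D)g.
\]
Write any one of these $O(\log 2T)$ sums over $J$ as $\sum_{|J|=\rho}f_J\otimes g_J$. Then $\|g_J\|_\infty\lesssim\|g\|_\infty$. For fixed $t$ the products $U_tf_J\,U_tg_J$ have spectra in the intervals $J+9J$, which have bounded overlap. So it suffices to prove
\[
\frac1T\int_{-T}^T\int_\R|U_tf_J\,U_tg_J|^2\,dx\,dt\lesssim\|f_J\|_2^2\|g_J\|_\infty^2.
\]
After modulating and dilating both functions we may assume $J=[-\frac12,\frac12]$, with $T$ replaced by $R=\rho^2T\gtrsim1$.

In the first sum $R\approx1$, so $|U_tg_J|\lesssim\|g_J\|_\infty$ and Plancherel's theorem applies. In the other sums the spectrum of $g_J$ lies in $\{\frac32\le|\eta|\le\frac92\}$. Choose $\psi_1,\psi_2\in C_c^\infty$ with disjoint supports, equal to $1$ near $J$ and near this set respectively. The change of variables $(\xi,\eta)\mapsto(\xi+\eta,\xi^2+\eta^2)$ and Plancherel's theorem give
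\[
\|U\psi_1(D)h_1\ U\psi_2(D)h_2\|_{L^2(\R^2)}\lesssim\|h_1\|_2\|h_2\|_2.
\]
By \eqref{loc}, for every interval $Q$ of length $R$,
\[
\|Uf_J\,Ug_J\|_{L^2(Q\times[-R,R])}\lesssim R^{1/2}\|f_Jw_Q\|_2\|g_J\|_\infty.
\]
Square and sum over $Q$.
\end{proof}

By Lemma~\ref{lem:whit}, symmetry and convexity, $\sigma=0$ on the segment $s=\frac12$. Proposition~\ref{prop:scale} gives $\tau=0$ on its interior. By \eqref{crude}, $\tau\le1$ everywhere and $\tau\le\frac12$ for $a\ge0$.

We claim that $\tau\le\frac12$ also for $b>0$. Write $L_k=L_{k-l_0}+\sum_{0\le l<l_0}\tilde P_{k-l}$, where $l_0$ is the least integer with $4^{l_0}>T$. The evolution of the first term is $O(Mg)$. To the others we apply the dilated form of \eqref{kato}, with $4^{-l}T$ in place of $T$. This gives
\[
\Big(\frac1T\int_{-T}^T|U_{4^{-k}t}L_kg|^2dt\Big)^{1/2}\lesssim\log(2T)\,M(|g|^2)^{1/2}.
\]
By \eqref{disp}, $|U_{4^{-k}t}P_kf|\lesssim T^{1/2}MP_kf$ for $t\in I_T$. Since $p_2>2$, the claim follows from the Fefferman-Stein inequality.

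Now let $\Sigma=\max\{s-\frac12,\frac14-\frac s2,-a,-b,-s\}$. This function is affine on the square $|a|+|b|\le\frac12$ and on each of the four remaining triangles of $[-\frac12,\frac12]^2$. Its values at the vertices of these polygons are
\begin{itemize}
\item $0$ at $(0,\frac12)$ and $(\frac12,0)$;
\item $\frac12$ at $(\frac12,\frac12)$, $(-\frac12,\frac12)$, $(\frac12,-\frac12)$, $(-\frac12,0)$ and $(0,-\frac12)$;
\item $1$ at $(-\frac12,-\frac12)$.
\end{itemize}
By the bounds above, each vertex is a limit of points of the open square at which $\tau$ is at most the listed value. As $\tau$ is convex and continuous, $\tau\le\Sigma$. Thus $\alpha_c\le\Sigma-\frac12$ by \eqref{alphatau}, and this is the expression in Theorem~\ref{thm:one}. The reverse inequality is given by parts (1), (2) and (4) of Proposition~\ref{prop:nec}. \qed

\section{The endpoint estimate: Proof of Theorem~\ref{thm:end}}\label{sec:end}

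In view of Theorem~\ref{thm:high} and Proposition~\ref{prop:nec}(1), we only have to prove \eqref{main} for $\alpha=ns-1$ and $\frac{n+2}n<p\le2$. Put $q=2p$, so that $q_0<q\le4$.

Consider the boxes $W=Q\times I_T$, where $Q$ is a dyadic cube of side $T=T_W$. Give $W$ the mass $\mathfrak m(W)=T_W^n$. For $l\ge0$ let
\[
b^l_W(h)=T_W^{-n/2}\|US_{1-l}h\|_{L^q(W)}.
\]
The next lemma is in the spirit of the endpoint arguments in~\cite{Ch,RS}.

\begin{lemma}\label{lem:end}
For $2<m<\infty$ there is $\delta>0$ such that for all $l\ge0$,
\[
\Big(\sum_{W:\ T_W\ge2^l}T_W^n\,b^l_W(h)^m\Big)^{1/m}\lesssim2^{-\delta l}\|h\|_m.
\]
\end{lemma}

\begin{proof}
By the Marcinkiewicz theorem it suffices to prove an $L^\infty$ bound that decays exponentially in $l$, and a weak type $(2,2)$ bound that is uniform in $l$.

\emph{The $L^\infty$ bound.} Let $\|h\|_\infty=1$, $T\ge2^l$ and $\delta_0=\frac n2-\frac{n+2}q>0$. The parabolic rescaling of \eqref{str} gives $b^l_W(h\mathbf 1_{Q^*})\lesssim2^{-\delta_0l}$. For $|t|\le T$, the kernel of $U_tS_{1-l}$ has bounded $L^1$ norm on $\{|x|\ge CT\}$. So the rest of $h$ contributes at most a constant times $T^{\frac{n+1}q-\frac n2}\le2^{-\delta_0l}$.

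\emph{The weak type bound.} Since $US_{1-l}=VS_{1-l}$ for $l\ge1$, we may take $l=0$. Let $\mathcal E$ be a finite set of boxes with $b^0_W(h)>\lambda$. By duality there are $F_W$ supported in $W$, with $\|F_W\|_{q'}=1$, such that
\[
\lambda\,\mathfrak m(\mathcal E)\le\|h\|_2\Big\|\sum_{W\in\mathcal E}T_W^{n/2}V^*F_W\Big\|_2.
\]
We must show that the square of the last norm is $O(\mathfrak m(\mathcal E))$. On expanding the square, this follows from
\begin{equation}\label{cross}
\sum_{T'\le T}\ \sum_{W':\ T_{W'}=T'}(T')^{n/2}\|VV^*F\|_{L^q(W')}\lesssim T^{n/2}\|F\|_{q'}
\end{equation}
for $F$ supported in a box $W=Q\times I_T$.

The kernel of $VV^*$ is that of $U_{t-t'}S_1^2$. By its rapid decay, the boxes $W'=Q'\times I_{T'}$ with $Q'\not\subset Q^*$ contribute $O(\|F\|_{q'})$ to \eqref{cross}. For each $T'$ there are $O((T/T')^n)$ other boxes. Summing over these only, \eqref{str}, its dual and \eqref{loc} give
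\[
\Big(\sum_{W'}\|VV^*F\|^2_{L^r(W')}\Big)^{1/2}\lesssim\|V^*F\|_2\lesssim\|F\|_{r'},\qquad r\ge q_0.
\]
If $T'\le T/4$, the times involved are at least $T/4$ apart. Then $|VV^*F|\lesssim T^{-n/2}\|F\|_1$ on each $W'$, so for $r=\infty$ the bound improves to $(T')^{-n/2}\|F\|_1$. Interpolating with $r=q_0$, we gain a factor $(T')^{-\delta_1}$ at $r=q$, for some $\delta_1>0$.

By the Cauchy-Schwarz inequality, the boxes of size $T'$ contribute to \eqref{cross} at most $CT^{n/2}(T')^{-\delta_1}\|F\|_{q'}$ if $T'\le T/4$. The two remaining values of $T'$ contribute at most $CT^{n/2}\|F\|_{q'}$. Summing over $T'$ proves \eqref{cross}.
\end{proof}

Insert \eqref{split} in \eqref{upper}. Since $\alpha+\frac12>0$, the terms $\cS_T^{\rm low}$ can be summed using \eqref{low}. By the triangle inequality in $l$, the inclusion $\ell^p\subset\ell^2$ and symmetry, it remains to show that
\[
\sum_{T>2^l}T^{-(\alpha+\frac12)p}\|\cS_{T,l}(f,g)\|_p^p\lesssim2^{-\delta lp}\|f\|_{p_1}^p\|g\|_{p_2}^p.
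\]
By dilation and \eqref{ksum}, this reduces to
\begin{equation}\label{endgoal}
\sum_{W:\ T_W>2^l}T_W^{-nsp}\|Uf\,Ug\|^p_{L^pL^2(W)}\lesssim2^{-\delta lp}\|f\|_{p_1}^p\|g\|_{p_2}^p
\end{equation}
for $f$ and $g$ with spectra in $B(0,2)$ and $B(0,2^{1-l})$. H\"older's inequality and \eqref{bern} give
\begin{align*}
\|Uf\,Ug\|_{L^pL^2(W)}&\le\|Uf\|_{L^qL^4(W)}\|Ug\|_{L^qL^4(W)}\\
&\lesssim T_W^n\big(b^0_W(f)+b^0_W(\Delta f)\big)\big(b^l_W(g)+b^l_W(\Delta g)\big).
\end{align*}
We have $T_W^{np-nsp}=T_W^n$, $\|\Delta f\|_{p_1}\lesssim\|f\|_{p_1}$ and $\|\Delta g\|_{p_2}\lesssim\|g\|_{p_2}$. So \eqref{endgoal} follows from H\"older's inequality for the measure $\mathfrak m$ and Lemma~\ref{lem:end} with $m=p_1$ and $m=p_2$. \qed

\section{Necessary conditions: Proof of Proposition~\ref{prop:nec}}\label{sec:nec}

In every example below, $\hat f\otimes\hat g$ is supported in a fixed compact set avoiding the origin. By \eqref{equiv}, the estimate \eqref{main} then implies
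\begin{equation}\label{test}
\|Uf\,Ug\|_{L^pL^2(\R^n\times[0,T])}\lesssim T^{\alpha+1}\|f\|_{p_1}\|g\|_{p_2},\qquad T\ge1.
\end{equation}
The letter $c$ denotes a small positive constant.

\subsection*{Proof of part (1)}
Let $\hat\varphi\ge0$ be a bump function supported in $B(\eo,\frac14)$ with $\hat\varphi(\eo)>0$. Then $|U_t\varphi(x)|\gtrsim1$ for $|x|,|t|\le c$. For $|t|\ge1$ we have $|U_t\varphi(x)|\lesssim|t|^{-n/2}$ if $|t|\le|x|\le4|t|$, and $|U_t\varphi(x)|\lesssim_N(|t|+|x|)^{-N}$ otherwise.

Let $T_j=8^j$ for $j_0\le j<j_0+J$, where $j_0$ is large and fixed, and put
\[
f=\sum_jT_j^{na}U_{-T_j}\varphi,\qquad g=\sum_jT_j^{nb}U_{-T_j}\varphi.
\]
The shells $T_j\le|x|\le4T_j$ are disjoint, so $\|f\|_{p_1}\|g\|_{p_2}\lesssim J^{1/p}$. If $|x|\le c$ and $|t-T_j|\le c$, the $j$-th terms dominate and $|U_tf(x)U_tg(x)|\gtrsim T_j^{ns}$. By \eqref{equiv} and \eqref{main},
\[
\Big(\sum_jT_j^{2(ns-1-\alpha)}\Big)^{1/2}\lesssim J^{1/p}.
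\]
Let $J\to\infty$. We find that $\alpha\ge ns-1$, and that equality forces $p\le2$.

\subsection*{Proof of parts (2) and (3)}
In any dimension up to $n$, let $\psi$ be a Schwartz function with $\hat\psi\ge0$ and $\int\hat\psi=1$. Choose the support of $\hat\psi$ so close to the origin that $|U_t\psi(y)-1|\le\frac1{10}$ for $|y|,|t|\le100n$. For the wave packet $\psi_{w,y_0,\xi}(y)=\psi(\frac{y-y_0}w)e(y\cdot\xi)$ we have
\begin{equation}\label{packet}
U_t\psi_{w,y_0,\xi}(y)=e(y\cdot\xi+t|\xi|^2)\,(U_{t/w^2}\psi)\Big(\frac{y-y_0+2t\xi}w\Big).
\end{equation}
The next lemma is a variant of the examples of Bourgain~\cite{Bou} and of Luc\`a and Rogers~\cite{LR} for the Schr\"odinger maximal function. The idea of using such examples in an intermediate dimension comes from~\cite{DKWZ}.

\begin{lemma}\label{lem:tal}
Let $1\le d<n$. For arbitrarily large $T$ there is a Schwartz function $h$ on $\R^d$, with spectrum in a fixed ball and $|h(z)|\lesssim|\psi(z/T)|$, such that for every interval $I\subset[0,T]$ of length $T^{1/2}$,
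\[
\Big|\Big\{z:\ \Big(\int_I|U_th(z)|^4dt\Big)^{1/2}\ge cT^{\theta_d}\Big\}\Big|\gtrsim T^d.
\]
\end{lemma}

\begin{proof}
The exponent $\frac14$ is attained by $h(z)=\psi(z/T)$. To attain $\frac d{2(d+2)}$, let $T=K^{2(d+2)}$ with $K$ a large integer, and put
\[
\zeta=\frac1{2K}(K^{-1},\dots,K^{-d}),\qquad h=K^{-d/2}\sum_{k\in\{1,\dots,K\}^d}e(|k|^2/K)\,\psi_{T,0,\zeta+k/K}.
\]
By van der Corput's second derivative test, $|\sum_{k=1}^Ke(k^2/K+k\vartheta)|\lesssim K^{1/2}$ uniformly in $\vartheta$. Hence $|h(z)|\lesssim|\psi(z/T)|$.

By \eqref{packet}, the part of the phase in $U_th(z)$ that depends on $k$ is
\[
\frac{k\cdot(z+2t\zeta)}K+\frac{|k|^2(t+K)}{K^2}.
\]
Let $t_j=jK^2-K$. This phase is within $O(c)$ of an integer if $|t-t_j|\le c$ and
\[
z\in Z_j:=-2t_j\zeta+K\Z^d+B(0,c).
\]
If also $|z|,|t|\le T$, it follows that $|U_th(z)|^2\gtrsim K^d=T^{d/(2(d+2))}$.

The interval $I$ has length $K^{d+2}$, so it contains $[t_j-c,t_j+c]$ for $\lfloor K^d/2\rfloor$ consecutive values of $j$. Each $Z_j$ has density comparable to $K^{-d}$ in $B(0,T)$. It remains to check that these sets are disjoint.

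Let $0<|j-j'|<K^d/2$, and let $i\ge1$ be the least integer with $|j-j'|<K^i/2$. Then $i\le d$. The $i$-th coordinate of $2(t_j-t_{j'})\zeta$ is $K^{1-i}(j-j')$, and its modulus lies in $[\frac12,\frac K2)$. So its distance from $K\Z$ is at least $\frac12$, and $Z_j\cap Z_{j'}=\emptyset$.
\end{proof}

Let $m=n-d\ge1$, $x=(y,z)\in\R^m\times\R^d$ and $w=T^{1/2}$. We take $f=f_1\otimes h$ and $g=g_1\otimes h$, with $f_1=\psi_{w,0,\eo}$. If $d=0$ the factor $h$ is omitted; the conclusion of Lemma~\ref{lem:tal} then just says that $|I|^{1/2}=T^{\theta_0}$.

For $r\in w\Z\cap[T/2,T]$ let $B_r=B(-2r\eo,w)\subset\R^m$ and $J_r=[r-w,r]$. The balls $B_r$ are disjoint, and their total measure is comparable to $T^{(m+1)/2}$. By \eqref{packet}, $|Uf_1|\gtrsim1$ on each $B_r\times J_r$.

For part (2), take $d=n-1$ and $g_1=f_1$. Lemma~\ref{lem:tal} and \eqref{test} give
\[
T^{\theta_{n-1}+\frac np}\lesssim T^{\alpha+1+(n-\frac12)\frac1p}.
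\]
Thus $\alpha\ge\theta_{n-1}-\frac12-\frac s2$, which is (2).

For part (3), let $v$ run over the points of $w\Z^m\cap[-T,T]^m$ with $v_1\ge T/2$. With independent random signs, put
\[
g_1=\sum_v\pm\psi_{w,v,\xi_v},\qquad\xi_v=\eo+\frac v{2v_1}.
\]
Then $\|g_1\|_{p_2}\lesssim T^{m/p_2}$ for every choice of signs. Since $v-2v_1\xi_v=-2v_1\eo$, the evolution of the packet indexed by $v$ has modulus at least $\frac12$ on $B_{v_1}\times J_{v_1}$. There are about $T^{(m-1)/2}$ packets for each value of $v_1$. By Khintchine's inequality, $\mathbb E|Ug_1|\gtrsim T^{(m-1)/4}$ on each $B_r\times J_r$.

Take expectations in \eqref{test} and use Minkowski's inequality, which applies because $p\ge1$. With Lemma~\ref{lem:tal} we obtain
\[
\theta_d+\frac{m-1}4+\frac{m+1}{2p}+\frac dp\le\alpha+1+\frac m{2p_1}+\frac m{p_2}+\frac dp.
\]
This rearranges to (3).

\subsection*{Proof of part (4)}
Take $f=\varphi$ as in part (1). By stationary phase, $|U_t\varphi(x)|\gtrsim T^{-n/2}$ for $|t-\frac34T|\le cT$ and $|x+\frac32T\eo|\le cT$. With $g=\psi(\cdot/T)$, \eqref{test} gives
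\[
\frac12-\frac n2+\frac np\le\alpha+1+\frac n{p_2}.
\]
With $g=\varphi$ it gives $\frac12-n+\frac np\le\alpha+1$. These are the two conditions in (4). \qed

\subsection*{Proof of Corollary~\ref{cor}}
The upper bound follows from Theorem~\ref{thm:high} and \eqref{third}. If $nb\ge\frac32$, then $\tilde\alpha=ns-1\le\alpha_c$.

Suppose now that $a\le b<\frac3{2n}$. We still have $\alpha_c\ge ns-1$. Proposition~\ref{prop:nec}(2) gives $\alpha_c\ge-\frac5{2n}$. Proposition~\ref{prop:nec}(3) with $d=\lfloor\sqrt n\rfloor$ gives
\[
\alpha_c\ge\frac{nb}2-\frac14-\frac1{d+2}-\frac{3(d+2)}{4n}\ge\frac{nb}2-\frac14-\frac3{\sqrt n}.
\]
These three bounds together give $\alpha_c\ge\tilde\alpha-3n^{-1/2}$. \qed

\end{document}
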